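# A short proof of the optimal decay rate for the generalized KP–Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukuda and Hirayama proved that the $L^\infty$ decay rate $t^{-7/4}$ for the generalized Kadomtsev–Petviashvili–Burgers equation is optimal. We prove their theorem by applying dominated convergence to the rescaled Duhamel formula and pairing with one test function. This argument needs no decay rate, kernel estimate or approximation theorem. We also prove their approximation theorem directly from the existence theory. Both results are obtained under weaker hypotheses. A sheared rescaling then shows that the decay rates of the $y$-derivatives are optimal too.

## 1. Introduction

### Setting

Let $p\ge1$ be an integer, $\varepsilon=\pm1$ and $\nu>0$. We consider real solutions on $\mathbb R^2$ of

$$
u_t+u^pu_x+u_{xxx}+\varepsilon\,\partial_x^{-1}u_{yy}-\nu u_{xx}=0,\qquad u(0)=u_0. \tag{1}
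$$

We write $\hat f(\xi,\eta)=\int e^{-i(x\xi+y\eta)}f\,dx\,dy$, and $\|\cdot\|_q$ for the $L^q(\mathbb R^2)$ norm. The operator $\partial_x^{-1}$ has symbol $(i\xi)^{-1}$, and $X^s=\{f\in H^s:\partial_x^{-1}f\in H^s\}$.

The only result about (1) that we use is the theorem that provides the solution.

**Existence theorem** (Molinet [M, Theorem 3.2], as restated in [FH] and [F]). *Let $s>2$ and $u_0\in X^s$, with $\|u_0\|_{H^1}+\|\partial_x^2u_0\|_2+\|\partial_x^{-1}\partial_yu_0\|_2$ sufficiently small. Then (1) has a unique global mild solution, and*

$$
u\in C_b([0,\infty);X^s)\cap L^2(0,\infty;H^s),\qquad \partial_x^ku\in C([1,\infty);H^s)\quad\text{for all }k\ge0. \tag{2}
$$

Put

$$
\phi=\partial_x^{-1}u_0,\qquad F=-\frac{u^{p+1}}{p+1},\qquad \Lambda_0=-\nu\xi^2-i\varepsilon\frac{\eta^2}{\xi},\qquad \Lambda=\Lambda_0+i\xi^3 .
$$

Let $S(t)$ and $K(t)$ be the Fourier multipliers with symbols $e^{t\Lambda}$ and $e^{t\Lambda_0}$. A mild solution is one that satisfies

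$$
u(t)=\partial_xS(t)\phi+\int_0^t\partial_xS(t-\tau)F(\tau)\,d\tau. \tag{3}
$$

Following [FH], define

$$
w(t)=\partial_xK(t)\phi+\int_0^t\partial_xK(t-\tau)F(\tau)\,d\tau,
\qquad
\mathcal M_j=\int_{\mathbb R^2}\partial_y^j\phi+\int_0^\infty\!\!\int_{\mathbb R^2}\partial_y^jF .
$$

The two Duhamel integrals converge in $H^s$, because $|\xi|e^{-\nu\sigma\xi^2}\le C\sigma^{-1/2}$. The convolution kernel of $K(t)$ is $t^{-5/4}K_*(xt^{-1/2},yt^{-3/4})$, where $\widehat{K_*}=e^{\Lambda_0}$. It is written out explicitly in [FH], but we will not need the formula.

### Previous results

Suppose that $p\ge2$, $s\ge3$, and

$$
\phi,\ \partial_y^m\phi,\ \partial_y^j\phi\in L^1\qquad\text{for some integers } m\ge3,\quad 0\le j\le\min\{[s],m\}-3. \tag{4}
$$

Under these assumptions Molinet [M] proved $\|\partial_x^l\partial_y^ju(t)\|_\infty\le Ct^{-7/4-l/2}$. For $p=1$ he obtained the rate $t^{-3/2-l/2}$.

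Under the same assumptions, Fukuda and Hirayama [FH, Theorems 1.1 and 1.2] proved the approximation (6) and the lower bound (5) below. Their proof of the lower bound uses Molinet's $L^2$ decay estimates, the approximation (6), and a linear asymptotic theorem. It then takes five further lemmas to control a decomposition of the Duhamel integral in time and in both space variables.

Recently Fukuda [F] treated all $p\ge1$ in the case $l=j=0$, for small $u_0\in X^3$ with $(1+|x|)u_0\in L^1$. He proved the upper bound $Ct^{-7/4}$ and a pointwise asymptotic formula in the region $|y|=o(t^{3/4})$. He obtains the lower bound by evaluating that formula at the origin.

### Results

**Theorem 1.** *Let $p\ge1$ and $s>2$, and let $u$ be a mild solution of (1) satisfying (2). Let $0\le j\le s$ be an integer, and assume $\phi,\partial_y^j\phi\in L^1$.*

*(a) There are $c=c(\nu,\varepsilon)>0$ and $T>0$ such that, for all integers $l\ge0$ and all $t\ge T$,*

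$$
\|\partial_x^l\partial_y^ju(t)\|_\infty\ge c\,|\mathcal M_j|\,t^{-\frac74-\frac l2}. \tag{5}
$$

*(b) For each integer $l\ge0$ there is $C$ such that, for all $t\ge2$,*

$$
\|\partial_x^l\partial_y^j(u-w)(t)\|_\infty\le Ct^{-\frac94-\frac l2}, \tag{6}
$$

$$
\|\partial_x^l\partial_y^ju(t)\|_\infty\le Ct^{-\frac74-\frac l2}. \tag{7}
$$

This contains both main theorems of [FH]. Our main contribution is the proof. Both earlier proofs of the lower bound estimate the solution at a point, which requires pointwise control of every error term. We observe that convergence in the sense of distributions suffices, and that it follows at once from the integrability of $\phi$ and $F$.

The statement also improves on [FH]. The hypothesis on $\partial_y^m\phi$ in (4) is removed, the ranges of $s$ and $j$ are larger, and $c$ and $T$ are shown to be independent of $l$. The case $p=1$ is included for all $l$ and $j$, without the weight assumed in [F].

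We will see that $\mathcal M_j=0$ whenever $j\ge1$. So (5) does not show that (7) is optimal for $y$-derivatives. The next theorem does, under a condition on the initial datum alone. It appears to be new.

**Theorem 2.** *In the setting of Theorem 1, suppose that $y\mapsto\int_{\mathbb R}\phi(x,y)\,dx$ is not zero almost everywhere. Then, for every $l\ge0$,*

$$
\liminf_{t\to\infty}\ t^{\frac74+\frac l2}\|\partial_x^l\partial_y^ju(t)\|_\infty>0 .
$$

The tools are classical. Rescaling is a standard approach to large time asymptotics; see [EZ, K]. Reading lower bounds from the low frequencies of the Duhamel formula goes back to work on the Navier–Stokes equations [S, MS]. The proof of Theorem 2 is in the spirit of testing by wave packets [HIT]. We do not reprove the pointwise asymptotic formula of [F].

## 2. The lower bound: proof of Theorem 1(a)

The space $H^s$ is an algebra. For $j\le s$, the Leibniz rule and the Cauchy–Schwarz inequality give $\|\partial_y^j(fg)\|_1\le C\|f\|_{H^s}\|g\|_{H^s}$. Hence

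$$
\|f_0\cdots f_p\|_{H^s}+\|\partial_y^j(f_0\cdots f_p)\|_1\le C\prod_{i=0}^p\|f_i\|_{H^s}\qquad(0\le j\le s). \tag{8}
$$

Since $\|u(t)\|_{H^s}$ is bounded and square integrable, it follows that

$$
F,\ \partial_y^jF\in L^1(\mathbb R^2\times(0,\infty)). \tag{9}
$$

If $g,\partial_y^jg\in L^1$, then the continuous functions $\widehat{\partial_y^jg}$ and $(i\eta)^j\hat g$ coincide. For $j\ge1$, evaluation at the origin gives $\int\partial_y^jg=0$. Thus $\mathcal M_j=0$ and (5) holds trivially. So let $j=0$.

**Step 1: rescaling.** Put

$$
U_t(x,y)=t^{7/4}u(t^{1/2}x,t^{3/4}y,t),\qquad \zeta_t=(t^{-1/2}\xi,\,t^{-3/4}\eta),
$$

$$
\lambda_t=t\Lambda(\zeta_t)=\Lambda_0(\xi,\eta)+it^{-1/2}\xi^3 .
$$

Then $\hat U_t(\xi,\eta)=t^{1/2}\hat u(\zeta_t,t)$, so (3) reads

$$
\hat U_t(\xi,\eta)=i\xi\left[e^{\lambda_t}\hat\phi(\zeta_t)+\int_0^te^{(1-\tau/t)\lambda_t}\hat F(\zeta_t,\tau)\,d\tau\right]. \tag{10}
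$$

Fix $(\xi,\eta)$ with $\xi\ne0$ and let $t\to\infty$, so that $\zeta_t\to0$ and $\lambda_t\to\Lambda_0$. The exponentials in (10) have modulus at most $1$. The functions $\hat\phi$ and $\hat F(\cdot,\tau)$ are continuous, and they are bounded by $\|\phi\|_1$ and $\|F(\tau)\|_1$ respectively. By (9) and dominated convergence in $\tau$,

$$
\hat U_t(\xi,\eta)\to\mathcal M_0\,i\xi e^{\Lambda_0},\qquad |\hat U_t(\xi,\eta)|\le C|\xi| .
$$

Write $\langle f,\psi\rangle=\int f\bar\psi=(2\pi)^{-2}\int\hat f\,\overline{\hat\psi}$. Dominated convergence in $(\xi,\eta)$ now gives

$$
\langle U_t,\psi\rangle\to\mathcal M_0\langle\partial_xK_*,\psi\rangle\qquad\text{for every Schwartz function }\psi. \tag{11}
$$

**Step 2: testing.** Since $i\xi e^{\Lambda_0}$ does not vanish on $\{\xi>2\}$, we can fix $\psi$ with

$$
\hat\psi\in C_c^\infty(\{\xi>2\}),\qquad \langle\partial_xK_*,\psi\rangle=2 .
$$

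The number $A=\sup_{l\ge0}\|\partial_x^{-l}\psi\|_1$ is finite, because

$$
\|\partial_x^{-l}\psi\|_1\le C\|\xi^{-l}\hat\psi\|_{H^2}\le C(1+l)^22^{-l}.
$$

By (11) there is $T\ge1$ such that $|\langle U_t,\psi\rangle|\ge|\mathcal M_0|$ for $t\ge T$. For these $t$ and every $l$,

$$
|\mathcal M_0|\le|\langle U_t,\psi\rangle|=|\langle\partial_x^lU_t,\partial_x^{-l}\psi\rangle|\le A\|\partial_x^lU_t\|_\infty=A\,t^{\frac74+\frac l2}\|\partial_x^lu(t)\|_\infty .
$$

This is (5) with $c=1/A$. ∎

**Remark.** Apply (11) to $\partial_x^l\psi$ and take the supremum over $\|\psi\|_1\le1$. This gives

$$
\liminf_{t\to\infty}t^{\frac74+\frac l2}\|\partial_x^lu(t)\|_\infty\ge|\mathcal M_0|\,\|\partial_x^{l+1}K_*\|_\infty .
$$

The case $l=0$ contains the lower bound of [F], whose hypotheses imply $\phi\in L^1$ and whose constant is $|\partial_xK_*(0,0)|$.

## 3. The upper bounds: proof of Theorem 1(b)

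We prove (6) and (7) together. For $n\in\{0,1\}$ put

$$
R_n=S-nK,\qquad \gamma=\frac74+\frac{l+n}2 .
$$

We must show that $\|\partial_x^l\partial_y^j(u-nw)(t)\|_\infty\le Ct^{-\gamma}$.

The case $r=0$ of the following lemma is the kernel estimate of [M, Lemma 4.3] and [FH, Proposition 2.5]. Allowing $r>0$ makes the singularity at $\sigma=0$ integrable. This replaces the separate Duhamel estimate of [FH], which costs two $y$-derivatives.

**Lemma 3.** *Let $0\le r\le l+n+2$ be an integer, and let $f\in L^2$ with $\partial_x^rf\in L^1$. Then, for $\sigma>0$,*

$$
\|\partial_x^{l+1}R_n(\sigma)f\|_\infty\le C\sigma^{-\gamma+r/2}\|\partial_x^rf\|_1 .
$$

*Proof.* Let $g=\partial_x^rf$, and let $\tilde g$ be its Fourier transform in $x$ alone. Then $\|\tilde g(\xi,\cdot)\|_{L^1(\mathbb R)}\le\|g\|_1$. The Fourier transform in $x$ of $\partial_x^{l+1}R_n(\sigma)f$ is

$$
(i\xi)^{l+1-r}\,e^{-\nu\sigma\xi^2}\,(e^{i\sigma\xi^3}-n)\;e^{i(\varepsilon\sigma/\xi)\partial_y^2}\,\tilde g(\xi,\cdot).
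$$

The Schrödinger propagator $e^{i\beta\partial_y^2}$ has a kernel of modulus $(4\pi|\beta|)^{-1/2}$. Also $|e^{i\sigma\xi^3}-n|\le(\sigma|\xi|^3)^n$. Fourier inversion in $x$ therefore gives

$$
\|\partial_x^{l+1}R_n(\sigma)f\|_\infty\le C\|g\|_1\,\sigma^{n-\frac12}\int_{\mathbb R}|\xi|^{\,l+\frac32-r+3n}e^{-\nu\sigma\xi^2}\,d\xi=C'\sigma^{-\gamma+r/2}\|g\|_1 .
$$

The integral converges because the exponent of $|\xi|$ is at least $-\frac12$. ∎

Where [FH] quotes Molinet's $L^2$ decay theorems, a standard time-weighted energy estimate is enough for us.

**Lemma 4.** *For every $k\ge0$ and $t\ge1$, we have $\|\partial_x^ku(t)\|_{H^s}\le C_k\,t^{-(k+1)/2}$.*

*Proof.* From $\partial_t\hat u=\Lambda\hat u+i\xi\hat F$ we get

$$
\partial_t|\hat u|^2+2\nu\xi^2|\hat u|^2=2\operatorname{Re}\big(i\xi\hat F\,\overline{\hat u}\big)\le\nu\xi^2|\hat u|^2+\nu^{-1}|\hat F|^2 .
$$

Integrate this against $\xi^{2k}(1+\xi^2+\eta^2)^s$. This is legitimate because $\partial_x^{k+1}u$ and $\partial_x^kF$ belong to $C([1,\infty);H^s)$, by (2) and (8). Multiply by $t^{k+1}$ and put $e_k(t)=t^k\|\partial_x^ku(t)\|_{H^s}^2$. The Leibniz rule and (8) give

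$$
(te_k)'+\nu e_{k+1}\le(k+1)e_k+Ct\sum_{k_0+\dots+k_p=k}e_{k_0}\cdots e_{k_p}. \tag{12}
$$

By (2), $e_0$ is bounded and integrable on $[1,\infty)$. Assume inductively that $E=e_0+\dots+e_k$ is integrable and that $e_i$ is bounded for $i<k$. This holds for $k=0$.

Sum (12) over the orders $0,\dots,k$. Each product that occurs has at least two factors, and all but at most one of them are known to be bounded. So each product is at most $CE^2$, and

$$
(tE)'+\nu e_{k+1}\le CE\,(1+tE).
$$

Since $E$ is integrable, Gronwall's inequality shows that $tE$ is bounded. Integrating the same inequality then shows that $e_{k+1}$ is integrable. This closes the induction. In particular $te_k$ is bounded for every $k$, which is the claim. ∎

*Proof of (6) and (7).* Take $r=l+n+2$, so that $r/2=\gamma-\frac34$. By the Leibniz rule, (8) and Lemma 4,

$$
\|\partial_x^r\partial_y^jF(\tau)\|_1\le C\tau^{-\frac{p+1}2-\frac r2}\le C\tau^{-\gamma-\frac14}\qquad(\tau\ge1).
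$$

By (3) and the definition of $w$,

$$
\partial_x^l\partial_y^j(u-nw)(t)=\partial_x^{l+1}R_n(t)\,\partial_y^j\phi+\int_0^t\partial_x^{l+1}R_n(t-\tau)\,\partial_y^jF(\tau)\,d\tau .
$$

Apply Lemma 3 with $r=0$ to the first term and to the range $\tau<t/2$. Apply it with $r=l+n+2$ to the range $\tau>t/2$. For $t\ge2$, the $L^\infty$ norm is then at most

$$
Ct^{-\gamma}\left(\|\partial_y^j\phi\|_1+\int_0^{t/2}\|\partial_y^jF(\tau)\|_1\,d\tau\right)+C\int_{t/2}^t(t-\tau)^{-\frac34}\,\tau^{-\gamma-\frac14}\,d\tau .
$$

By (9), this is at most $Ct^{-\gamma}$. The proof of Theorem 1 is complete. ∎

## 4. Transverse derivatives: proof of Theorem 2

We repeat Step 1 of Section 2 with the sheared frequency

$$
\zeta_t=(t^{-1/2}\xi,\ \xi+t^{-3/4}\eta).
$$

Keep $\lambda_t=\Lambda_0(\xi,\eta)+it^{-1/2}\xi^3$. Expanding the square in $\Lambda$ gives

$$
t\Lambda(\zeta_t)=\lambda_t-it\omega_t,\qquad \omega_t=\varepsilon\,(t^{1/2}\xi+2t^{-1/4}\eta).
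$$

Define $V_t$ by

$$
\hat V_t(\xi,\eta)=t^{(l+1)/2}\,e^{it\omega_t}\,\widehat{\partial_x^l\partial_y^ju}(\zeta_t,t).
$$

The map $(\xi,\eta)\mapsto\zeta_t$ is linear with determinant $t^{-5/4}$. The phase $t\omega_t$ is linear in $(\xi,\eta)$, so it only translates $V_t$. Hence

$$
\|V_t\|_\infty=t^{\frac74+\frac l2}\|\partial_x^l\partial_y^ju(t)\|_\infty .
$$

By (3),

$$
\hat V_t=(i\xi)^{l+1}(i\xi+it^{-3/4}\eta)^j\left[e^{\lambda_t}\hat\phi(\zeta_t)+\int_0^\infty e^{i\tau\omega_t}h_t(\tau)\,d\tau\right],
$$

where $h_t(\tau)=\mathbf 1_{\{\tau<t\}}\,e^{(1-\tau/t)\lambda_t}\hat F(\zeta_t,\tau)$.

Fix $(\xi,\eta)$ with $\xi\neq0$, so that $\zeta_t\to(0,\xi)$. By (9) and dominated convergence, $h_t$ converges in $L^1(0,\infty)$ to the function $\tau\mapsto e^{\Lambda_0}\hat F(0,\xi,\tau)$. Since $|\omega_t|\to\infty$, the Riemann–Lebesgue lemma shows that the integral in the bracket tends to $0$. Therefore

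$$
\hat V_t(\xi,\eta)\to\hat V(\xi,\eta):=(i\xi)^{l+j+1}e^{\Lambda_0(\xi,\eta)}\,\hat\phi(0,\xi).
$$

For $t\ge1$, $|\hat V_t|$ is bounded by a fixed polynomial. So $\langle V_t,\psi\rangle\to\langle V,\psi\rangle$ for every Schwartz function $\psi$.

The continuous function $\hat\phi(0,\cdot)$ is the Fourier transform of $\int\phi(x,\cdot)\,dx$, so by hypothesis it is not identically zero. Thus $V\ne0$. Choosing $\psi$ with $\langle V,\psi\rangle\ne0$, we obtain

$$
\liminf_{t\to\infty}\|V_t\|_\infty\ge\frac{|\langle V,\psi\rangle|}{\|\psi\|_1}>0. \qquad ∎
$$

For example, let $u_0=\delta\,\partial_xe^{-x^2-y^2}$ with $\delta\ne0$ small. Then $\|\partial_x^l\partial_y^ju(t)\|_\infty$ has exact order $t^{-7/4-l/2}$ for every $l\ge0$ and $0\le j\le s$.

## References

[EZ] M. Escobedo and E. Zuazua, *Large time behavior for convection-diffusion equations in $\mathbb R^N$*, J. Funct. Anal. 100 (1991), 119–161.

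[F] I. Fukuda, *Asymptotic profile of solutions to the Cauchy problem for the generalized Kadomtsev–Petviashvili equations with anisotropic dissipation in 2D*, arXiv:2603.00956 (2026).

[FH] I. Fukuda and H. Hirayama, *Large time behavior and optimal decay estimate for solutions to the generalized Kadomtsev–Petviashvili–Burgers equation in 2D*, arXiv:2208.11379 (2022).

[HIT] B. Harrop-Griffiths, M. Ifrim and D. Tataru, *The lifespan of small data solutions to the KP-I*, Int. Math. Res. Not. (2017), 1–28.

[K] G. Karch, *Self-similar large time behavior of solutions to Korteweg–de Vries–Burgers equation*, Nonlinear Anal. 35 (1999), 199–219.

[M] L. Molinet, *On the asymptotic behavior of solutions to the (generalized) Kadomtsev–Petviashvili–Burgers equations*, J. Differential Equations 152 (1999), 30–74.

[MS] T. Miyakawa and M. E. Schonbek, *On optimal decay rates for weak solutions to the Navier–Stokes equations in $\mathbb R^n$*, Math. Bohem. 126 (2001), 443–455.

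[S] M. E. Schonbek, *Lower bounds of rates of decay for solutions to the Navier–Stokes equations*, J. Amer. Math. Soc. 4 (1991), 423–449.
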